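\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tM}{\widetilde M}

\begin{document}

\begin{abstract}
We prove a Cheeger--Gromoll theorem for compact solutions of the heterotic
equations of motion, although the $\alpha'$ term in the Einstein equation has
the wrong sign. If the fields are small in string units, the universal cover is
the product of a Euclidean space and a compact manifold which carries all the
fields. The threshold depends only on the dimension. We assume neither
supersymmetry nor bounds on the diameter or the injectivity radius. The
curvature term may be computed with the Levi-Civita connection or with either
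torsion connection. It follows that the nilmanifolds which support the known
flux solutions in dimensions seven and eight admit no weakly curved solution,
invariant or not.
\end{abstract}

\title[A splitting theorem for the heterotic equations of motion]
{A splitting theorem for compact solutions of the heterotic equations of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}

A bosonic background of the heterotic string on a compact connected manifold
$M^d$ consists of a Riemannian metric $g$, a three-form $H$ (the flux), a
function $\phi$ (the dilaton) and a metric connection $A$, with curvature $F$,
on a Euclidean vector bundle $E$. The flux determines the metric connections
\[
\nabla^t=\nabla^g+\frac t2H,\qquad -1\le t\le1 .
\]
Among them are the Levi-Civita connection $\nabla^g$, the connection $\nabla^+$
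which preserves the Killing spinors, and the Hull connection $\nabla^-$. We fix
$t$ and write $R$ for the curvature of $\nabla^t$.

To first order in the parameter $\alpha'>0$, the fields obey the anomaly
cancellation condition
\begin{equation}\label{ac}
dH=\frac{\alpha'}4\Big(Tr(R\wedge R)-Tr(F\wedge F)\Big)
\end{equation}
and the equations of motion \cite{Hull,BdR,GPT}
\begin{gather}\label{ein}
Ric^g_{ij}+2\nabla^g_i\nabla^g_j\phi=\frac14H_{imn}H_{jmn}
+\frac{\alpha'}4\Big(F_{imab}F_{jmab}-R_{imab}R_{jmab}\Big),\\
\label{mat}
\nabla^g_i(e^{-2\phi}H_{ijk})=0,\qquad \nabla^+_i(e^{-2\phi}F_{ij})=0 .
\end{gather}
By a \emph{solution} we mean a smooth solution of \eqref{ac}--\eqref{mat}. The
field equation of the dilaton will not be needed.

If the terms containing $R$ are omitted, the right-hand side of \eqref{ein} is
non-negative. The splitting theorem of Cheeger and Gromoll \cite{CG1}, in the
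weighted form due to Lichnerowicz \cite{Lic}, then shows that $\pi_1(M)$ is
virtually abelian. But without these terms there are no compact supersymmetric
backgrounds with flux \cite{IP,GMW}.

The curvature term enters \eqref{ein} with a negative sign, and it does produce
new topologies. Fern\'andez, Ivanov, Ugarte and Villacampa \cite{FIUV} found
compact supersymmetric solutions with flux in dimensions 7 and 8, on
nilmanifolds and with $t=1$. In dimension 6 there are solutions on a
nilmanifold, a solvmanifold and quotients of $SL(2,\mathbb C)$
\cite{FIUV6,OUV}. Without supersymmetry there are Heisenberg and hyperbolic
solutions already in dimension 3 \cite{MoMS,MPS}.

The system \eqref{ac}--\eqref{mat} is the beginning of an expansion in
$\alpha'$. It describes the string only if $\alpha'\Lambda$ is small, where
\begin{equation}\label{Lam}
\Lambda=\max_M\big(|R^g|+|\nabla^gH|+|H|^2+|d\phi|^2+|F|\big).
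\end{equation}
In the invariant examples just mentioned $\alpha'\Lambda$ is bounded away from
zero. This leaves a basic question. Can these manifolds, or any others with a
large fundamental group, carry a solution in the range where the equations are
valid?

The usual arguments expand the fields around a fixed Ricci-flat background (see
e.g. \cite{GPT,GJZ,MMS}), so they assume the topology from the start. Comparison
geometry does not answer the question either. Even for constant dilaton,
\eqref{ein} gives only $Ric^g\ge-C\alpha'\Lambda^2$. Such a bound says nothing
when the diameter is large. When the diameter is small it gives a virtually
nilpotent fundamental group \cite{KW}, and so it cannot exclude nilmanifolds.

The main goal of this paper is to show that the answer is negative. We prove in
Theorem~\ref{main} that there is a number $\varepsilon(d)>0$, depending only on
the dimension, with the following property.

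\smallskip
\emph{If a compact solution satisfies $\alpha'\Lambda\le\varepsilon(d)$, then
its universal cover is a Riemannian product $\mathbb R^k\times N$ with $N$
compact, and $H$, $\phi$ and $A$ are pulled back from $N$.}
\smallskip

In particular $\pi_1(M)$ is virtually abelian, and if $M$ is aspherical then $g$
is flat and $H$ and $F$ vanish. Thus every solution on the nilmanifolds of
\cite{FIUV} reaches the string scale somewhere, whatever the metric, the dilaton
and the gauge bundle may be (Corollary~\ref{gap}). As far as we know, this is
the first restriction on the fundamental group of solutions of
\eqref{ac}--\eqref{mat} which needs no symmetry, no ansatz and no bound on the
diameter.

The reason is the special form of the negative term. In the Bochner formula for
the gradient $\xi$ of a harmonic function it appears as
$-\alpha'|i_\xi R|^2$, and $i_\xi R$ is essentially a commutator of covariant
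derivatives of $\xi$. We use the field equations a second time to bound this
term by the positive terms of the same formula (Proposition~\ref{key}). The
bound holds only after averaging at the length scale $\Lambda^{-1/2}$. We
average with the heat kernel, which keeps the maximum principle available on the
universal cover. The Busemann functions of \cite{CG1} are replaced by Lipschitz
harmonic functions, an idea familiar from geometric group theory \cite{Kl,ST}.

The theorem has two limits, and Section~\ref{ex} shows that both are necessary.
First, it concerns the connections $\nabla^t$. It is false if $R$ may be the
curvature of an arbitrary instanton on $TM$, which is the setting of
\cite{CGT,FGM,LV}. Second, it concerns exact solutions. When error terms are
allowed, for instance of higher order in $\alpha'$, we obtain estimates for
harmonic one-forms and for the first eigenvalue in place of a splitting
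(Theorem~\ref{approx}).

{\bf Conventions.} Repeated indices are summed in orthonormal frames, and norms
are full tensor norms, bundle indices included. We set
$Tr(R\wedge R)=\sum_{a,b}R_{ab}\wedge R_{ab}$; another normalization of
\eqref{ac} would only change $\varepsilon(d)$. For a bundle-valued form $T$ we
put $(T\circ T)(X,Y)=\langle i_XT,i_YT\rangle$.

The letter $D$ denotes the Levi-Civita derivative, coupled to $A$ on the
coefficients of $F$ and to $\nabla^t$ on the coefficients of $R$. The
corresponding exterior derivative and divergence are $d^D$ and $\dv$, so that
$d^DF=d^DR=d^DR^g=0$. A universal bilinear contraction is written $T*T'$. We
write $a\lesssim b$, or $a=O(b)$, if $|a|\le Cb$ with $C$ depending only on $d$.
In particular, no constant depends on the rank of $E$.

\section{General properties of weakly curved solutions}

It takes no extra work to allow error terms. Let $0\le\delta\le1$. We call the
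fields a \emph{$\delta$-solution} if \eqref{mat} holds, and if \eqref{ac} and
\eqref{ein} hold after adding to their right-hand sides smooth tensors
$\mathcal E_1$ and $\mathcal E_2$ with
\[
|\mathcal E_i|\le\delta\Lambda,\qquad |D\mathcal E_i|\le\delta\Lambda^{3/2}.
\]
Solutions are the case $\delta=0$. We say that the fields are \emph{weakly
curved} if $\alpha'\Lambda\le\varepsilon(d)$. The number $\varepsilon(d)\le1$
will be decreased finitely many times below. If the maximum in \eqref{Lam} is
zero, we take for $\Lambda$ any sufficiently small positive number.

The rescaling $(g,H,\alpha')\mapsto(c^2g,c^2H,c^2\alpha')$ preserves the
equations and the numbers $\alpha'\Lambda$ and $\delta$. In this section and the
next we therefore consider a $\delta$-solution with
\[
\Lambda=1,\qquad \alpha'\le\varepsilon(d).
\]
We write the Einstein equation as
\begin{equation}\label{B}
B:=Ric^g+2Dd\phi=\frac14H\circ H+\frac{\alpha'}4(F\circ F-R\circ R)+\mathcal E_2 .
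\end{equation}
Regarding $H$ as a one-form $X\mapsto H_X$ with values in $\mathfrak{so}(TM)$,
we have
\begin{equation}\label{curv}
R(X,Y)=R^g(X,Y)+\frac t2\big((D_XH)_Y-(D_YH)_X\big)+\frac{t^2}4[H_X,H_Y].
\end{equation}
Hence $|R|\lesssim1$, and then $|B|\lesssim1$ and $|Dd\phi|\lesssim1$ by
\eqref{B}.

\subsection{An averaging operator}

We lift all fields to the universal cover $\tM$, on which $\Gamma=\pi_1(M)$
acts. The operator
\[
Lu=\Delta u-2\langle d\phi,du\rangle,\qquad \Delta=\dv\grad,
\]
is symmetric for the measure $d\mu=e^{-2\phi}dvol_g$. Let $p_s(x,y)>0$ be its
heat kernel with respect to $\mu$, and let $P_s=e^{sL}$. Since $\tM$ covers a
compact manifold, $P_s1=1$. Define
\[
w_x(y)=\int_1^\infty e^{1-s}p_s(x,y)\,ds,\qquad
(Wh)(x)=\int_{\tM}h\,w_x\,d\mu .
\]
The function $w_x$ is smooth and positive and has integral one. The operator $W$
commutes with the action of $\Gamma$.

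We call a tensor on $\tM$ \emph{tame} if it is bounded together with each of its
covariant derivatives. These bounds need not be uniform; they serve only to
justify integration by parts. Lifts from $M$ are tame, and $LWh=WLh$ for every
tame function $h$.

\begin{lemma}\label{weight}
We have $|dw_x|\lesssim w_x$ for all $x\in\tM$.
\end{lemma}

\begin{proof}
The metric $g+e^{-4\phi}d\theta^2$ on $\tM\times S^1$ is complete. Its curvature
is $O(1)$, because $R^g$, $d\phi$ and $Dd\phi$ are. Its Laplacian acts as $L$ on
functions independent of $\theta$. The Li--Yau inequality
\cite[Theorem~1.3]{LY} states that a positive solution $p$ of the heat equation
on a complete $n$-manifold with $Ric\ge-K$, $K\ge0$, satisfies
\[
\frac{|dp|^2}{p^2}-2\frac{\partial_sp}{p}\le C(n)\Big(K+\frac1s\Big).
\]
We apply it to $p=p_s(x,\cdot)$. The Cauchy--Schwarz inequality and an
integration by parts in $s$ give
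\[
\frac{|dw_x|^2}{w_x}\le\int_1^\infty e^{1-s}\frac{|dp|^2}{p}\,ds
\le\int_1^\infty e^{1-s}(2\partial_sp+Cp)\,ds=(C+2)w_x-2p_1(x,\cdot).
\]
The lemma follows since $p_1>0$.
\end{proof}

\subsection{Integral estimates}

Fix $x\in\tM$ and put $dm=w_x\,d\mu$ and $\|T\|^2=\int|T|^2dm$. By
Lemma~\ref{weight}, the density $w_xe^{-2\phi}$ of $m$ has logarithmic
derivative $O(1)$. If $X$ is a tame vector field, then $w_xe^{-2\phi}X$ and its
divergence are integrable, so the divergence has integral zero \cite{Gaf}.
Therefore
\begin{equation}\label{ip}
\Big|\int\dv X\,dm\Big|\lesssim\int|X|\,dm .
\end{equation}
Every integration by parts against $m$ below is an application of \eqref{ip}.

\begin{lemma}\label{weitz}
Let $T$ be a tame form with values in a Euclidean bundle with a metric
connection whose curvature has operator norm $O(1)$. For every tame tensor $v$,
\[
\big\||v|DT\big\|\lesssim\big\||v|d^DT\big\|+\big\||v|\dv T\big\|
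+\big\|(|v|+|Dv|)T\big\| .
\]
\end{lemma}

\begin{proof}
The Weitzenb\"ock formula gives
\[
|DT|^2=c_1|d^DT|^2+c_2|\dv T|^2+\dv X+O(|T|^2),\qquad X=T*DT,
\]
with $c_1,c_2$ depending on the degree of $T$. Multiply by $|v|^2$ and
integrate. By \eqref{ip}, the term containing $\dv X$ is at most
$C\big\||v|DT\big\|\cdot\big\|(|v|+|Dv|)T\big\|$, and its first factor can be
absorbed into the left-hand side.
\end{proof}

The quantity $\Lambda$ does not contain derivatives of the curvature. The
equations control them in the following sense.

\begin{lemma}\label{third}
If $T$ is one of $H$, $F$, $R$, then
$\big\||v|DT\big\|\lesssim\|v\|+\|Dv\|$ for every tame tensor $v$.
\end{lemma}

\begin{proof}
For $T=H$ there is nothing to prove. Put $\tau=|DF|+|DR^g|+|D^2H|$. By
\eqref{curv} we have $|DR|\lesssim1+\tau$. Differentiating \eqref{ac},
\eqref{B} and the first equation in \eqref{mat}, we find
\[
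|D(dH)|+|DB|\lesssim1+\alpha'\tau,\qquad |D(\dv H)|\lesssim1 .
\]
The contracted Bianchi identity and the Ricci identity for $d\phi$ give
\begin{equation}\label{bianchi}
D_iR^g_{ijkl}=\pm(D_kB_{jl}-D_lB_{jk})\pm2R^g_{kljn}D_n\phi ,
\end{equation}
where the signs depend on the curvature convention and play no role.

We apply Lemma~\ref{weitz} to three bounded forms. The form $F$ is $d^D$-closed,
and $\dv F=O(1)$ by \eqref{mat}. The form $R^g$ is $d^D$-closed, and its
divergence is $O(1+\alpha'\tau)$ by \eqref{bianchi}. Finally, we regard $DH$ as
a three-form with values in $T^*\tM$. Its exterior derivative and its divergence
differ from $D(dH)$ and $D(\dv H)$ by terms $R^g*H$, so both are
$O(1+\alpha'\tau)$. Adding the three estimates yields
\[
\|\tau v\|\lesssim\alpha'\|\tau v\|+\|v\|+\|Dv\| .
\]
For small $\varepsilon(d)$ the first term on the right is absorbed.
\end{proof}

\section{The curvature term in the Bochner formula}

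Let $u$ be a smooth function on $\tM$ with
\[
Lu=-\lambda u,\qquad 0\le\lambda\le1,
\]
and suppose that $\xi=\grad u$ is tame. If $\lambda=0$ it is enough to assume
that $\xi$ is bounded, by interior elliptic estimates. We put
\[
S=Ddu,\qquad \beta=i_\xi H .
\]
The Bochner formula $L|\xi|^2=2|S|^2+2B(\xi,\xi)-2\lambda|\xi|^2$ and \eqref{B}
give
\begin{equation}\label{boch}
L|\xi|^2\ge2|S|^2+\frac12|\beta|^2+\frac{\alpha'}2|i_\xi F|^2
-\frac{\alpha'}2|i_\xi R|^2-2(\lambda+\delta)|\xi|^2 .
\end{equation}

The next estimate is the main step of the paper. Its point is that the trivial
bound $\|i_\xi R\|\lesssim\|\xi\|$ can be replaced by one which, for
$\lambda=\delta=0$, contains only the positive terms of \eqref{boch}.

\begin{prop}\label{key}
We have
\[
\|i_\xi R\|\lesssim G:=\|S\|+\|\beta\|+\sqrt{\alpha'}\,\|i_\xi F\|
+(\lambda+\delta)\|\xi\| .
\]
\end{prop}

\begin{proof}
Put
\[
Q=\|i_\xi R^g\|+\|DS\|+\|D\beta\|+\|i_\xi R\|,\qquad e=G+\alpha'Q .
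\]
These numbers are finite, and $G\le e\le Q+G$. We shall show that the square of
each of the four terms of $Q$ is $O(e(Q+G))$.

Contracting \eqref{ac} and \eqref{B} with $\xi$, we obtain
\begin{equation}\label{small}
\|i_\xi dH\|+\|i_\xi B\|\lesssim
\|\beta\|+\alpha'\|i_\xi F\|+\alpha'\|i_\xi R\|+\delta\|\xi\|\lesssim e .
\end{equation}
We also use the Cartan formula for a bundle-valued form $T$,
\begin{equation}\label{cartan}
D_\xi T=d^D(i_\xi T)+i_\xi d^DT+S*T .
\end{equation}

\smallskip\noindent\emph{The term $i_\xi R^g$.}
By the Ricci identity, $D_iS_{jk}-D_jS_{ik}=\pm R^g_{ijkl}\xi_l$. The norm of
this tensor is $|i_\xi R^g|$, by the symmetries of $R^g$. Hence
\[
\|i_\xi R^g\|^2=\pm2\int R^g_{ijkl}\,\xi_l\,D_iS_{jk}\,dm .
\]
Integrate by parts and insert \eqref{bianchi}. The error in \eqref{ip} and the
term containing $d\phi$ are both $O(\|i_\xi R^g\|\,\|S\|)$. The term in which
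the derivative falls on $\xi$ is $O(\|S\|^2)$. We are left with
\begin{equation}\label{two}
\|i_\xi R^g\|^2\lesssim\Big|\int S_{jk}\,\xi_l\,D_kB_{jl}\,dm\Big|
+\Big|\int\langle S,D_\xi B\rangle\,dm\Big|+G(Q+G).
\end{equation}

In the first integral write $\xi_lD_kB_{jl}=D_k(i_\xi B)_j-B_{jl}S_{kl}$ and
integrate by parts again. By \eqref{small}, the result is at most a constant
times
\[
(\|DS\|+\|S\|)\,\|i_\xi B\|+\|S\|^2\lesssim e(Q+G).
\]

For the second integral we use \eqref{B}. The tensor $\mathcal E_2$ contributes
$O(\delta\|\xi\|\,\|S\|)=O(G^2)$. If $T$ is one of $H$, $F$, $R$, then
\eqref{cartan} gives
\[
D_\xi(T\circ T)=T*D(i_\xi T)+T*i_\xi d^DT+T*T*S .
\]
After pairing with $S$ we move the derivative off $i_\xi T$. This yields
\begin{multline*}
\Big|\int\langle S,D_\xi(T\circ T)\rangle\,dm\Big|\lesssim
\|i_\xi T\|\Big(\|DS\|+\|S\|+\big\||S|DT\big\|\Big)\\
+\|S\|\,\|i_\xi d^DT\|+\|S\|^2 .
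\end{multline*}
The bracket is $O(Q+G)$ by Lemma~\ref{third}. The form $i_\xi d^DT$ vanishes for
$T=F,R$, and has norm $O(e)$ for $T=H$. The terms $F\circ F$ and $R\circ R$
enter \eqref{B} with a factor $\alpha'$, and
$\|\beta\|+\alpha'\|i_\xi F\|+\alpha'\|i_\xi R\|\le e$. Therefore \eqref{two}
becomes
\begin{equation}\label{e1}
\|i_\xi R^g\|^2\lesssim e(Q+G).
\end{equation}

\smallskip\noindent\emph{The term $DS$.}
Regard $S$ as a one-form with values in $T^*\tM$. We have just seen that
$|d^DS|=|i_\xi R^g|$. The equation for $u$ reads
\begin{equation}\label{tr}
\operatorname{tr}S=2\,\xi(\phi)-\lambda u ,
\end{equation}
and so
\[
\dv S=d(\operatorname{tr}S)+i_\xi Ric^g
=i_\xi B+2S(\grad\phi,\cdot)-\lambda\,du .
\]
Thus $\|\dv S\|\lesssim e$. Lemma~\ref{weitz} with $v=1$, together with
\eqref{e1}, gives
\begin{equation}\label{e2}
\|DS\|^2\lesssim e(Q+G).
\end{equation}

\smallskip\noindent\emph{The term $D\beta$.}
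The first equation in \eqref{mat} is
\begin{equation}\label{divH}
D_iH_{ijk}=2D_i\phi\,H_{ijk}.
\end{equation}
Since $S$ is symmetric, it implies $D_j\beta_{jk}=2D_j\phi\,\beta_{jk}$. Hence
$\|\dv\beta\|\lesssim G$.

To estimate $d\beta$, consider the Lie derivative
$Z=\mathcal L_\xi H=d\beta+i_\xi dH$, which satisfies $\|Z\|\lesssim Q+G$. We
apply $\mathcal L_\xi$ to \eqref{divH}. The Lie derivative of $g$ is $2S$, and
that of the Levi-Civita connection is linear in $DS$. Therefore
\[
\dv Z=d\phi*Z+d(\xi(\phi))*H+DS*H+S*DH+S*d\phi*H .
\]
By \eqref{tr} we have $|d(\xi(\phi))|\lesssim|DS|+\lambda|\xi|$, so
$\|\dv Z\|\lesssim Q+G$. Integrating by parts and using \eqref{small}, we get
\begin{align*}
\|d\beta\|^2&=\int\langle d\beta,Z\rangle\,dm-\int\langle d\beta,i_\xi dH\rangle\,dm\\
&\lesssim\|\beta\|\big(\|\dv Z\|+\|Z\|\big)+Qe\lesssim e(Q+G).
\end{align*}
Lemma~\ref{weitz} now gives
\begin{equation}\label{e3}
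\|D\beta\|^2\lesssim e(Q+G).
\end{equation}

\smallskip\noindent\emph{The term $i_\xi R$.}
Put $X=\xi$ in \eqref{curv}. We have $H_\xi=\beta$ and
$(D_YH)_\xi=D_Y\beta-H_{D_Y\xi}$, while $D_\xi H=d\beta+i_\xi dH+S*H$ by
\eqref{cartan}. It follows that
$\|i_\xi R\|\lesssim\|i_\xi R^g\|+\|D\beta\|+e$, and so
\begin{equation}\label{e4}
\|i_\xi R\|^2\lesssim e(Q+G).
\end{equation}

\smallskip
The sum of \eqref{e1}, \eqref{e2}, \eqref{e3} and \eqref{e4} is
\[
Q^2\le C(G+\alpha'Q)(Q+G).
\]
If $C\varepsilon(d)\le\frac12$, this gives $Q^2\lesssim G(Q+G)$ and hence
$Q\lesssim G$.
\end{proof}

We integrate \eqref{boch} against $dm=w_x\,d\mu$. The left-hand side becomes
$LW|\xi|^2$ at the point $x$. By Proposition~\ref{key}, and since
$\lambda+\delta\le2$, we can choose $\varepsilon(d)$ so small that
\[
\frac{\alpha'}2\|i_\xi R\|^2\le
\frac14\big(\|S\|^2+\|\beta\|^2+\alpha'\|i_\xi F\|^2\big)+(\lambda+\delta)\|\xi\|^2 .
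\]
The point $x$ was arbitrary, so we have proved

\begin{cor}\label{avg}
At every point of $\tM$,
\[
L\,W|\xi|^2\ \ge\ \frac14W\big(|D\xi|^2+|i_\xi H|^2+\alpha'|i_\xi F|^2\big)
-3(\lambda+\delta)\,W|\xi|^2 .
\]
\end{cor}

\section{Heterotic equations of motion and the splitting theorem}

\subsection{Exact solutions}

We now take $\delta=0$ and keep the normalization $\Lambda=1$. Let $\mathcal P$
be the space of vector fields $\xi$ on $\tM$ such that
\[
D\xi=0,\qquad i_\xi H=0,\qquad i_\xi F=0,
\]
and let $k=\dim\mathcal P$.

\begin{lemma}\label{par}
There is a Riemannian splitting $\tM=\mathbb R^k\times N$ in which $\mathcal P$
consists of the constant vector fields of $\mathbb R^k$. The fields $H$, $\phi$
and $(E,A)$ are pulled back from $N$, and $\Gamma$ acts by products of
isometries of the two factors.
\end{lemma}

\begin{proof}
The splitting is the de Rham theorem. It is preserved by $\Gamma$ because
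$\mathcal P$ is.

Let $\xi\in\mathcal P$. Then $i_\xi R^g=0$, and \eqref{cartan} gives
$D_\xi H=i_\xi dH$. From \eqref{curv} and \eqref{ac} we get
\[
|i_\xi R|\lesssim|D_\xi H|=|i_\xi dH|\lesssim\alpha'|i_\xi R| .
\]
For small $\varepsilon(d)$ it follows that $i_\xi R=0$ and $D_\xi H=0$. Hence
$H$ is pulled back from $N$. Now \eqref{B} gives $i_\xi Dd\phi=0$, so the
function $\xi(\phi)$ is constant. This constant is zero because $\phi$ is
bounded. Finally, since $i_\xi F=0$ for all $\xi\in\mathcal P$, parallel
transport along $\mathbb R^k$ identifies $(E,A)$ with the pull-back of its
restriction to $\{0\}\times N$.
\end{proof}

We call a function on $\tM$ \emph{basic} if it is pulled back from $N$. Both $L$
and $\Gamma$ preserve basic functions. The next lemma is a variant of the known
existence of Lipschitz harmonic functions on infinite groups \cite{Kl,ST}, and
the end of its proof follows an idea of Karlsson and Ledrappier \cite{KL}. We
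give the argument because $\Gamma$ need not act discretely on $N$.

\begin{lemma}\label{harm}
If $N$ is not compact, there is a non-constant basic function $u$ with $Lu=0$
and bounded gradient.
\end{lemma}

\begin{proof}
Suppose that there is none. We claim that there is a number $c>0$, which may
depend on the solution, such that
\begin{equation}\label{coer}
\sup|Lv|\ge c\,\sup|dv|
\end{equation}
for all smooth basic functions $v$ with bounded gradient. Otherwise there are
such functions $v_j$ with $\sup|dv_j|=1$ and $\sup|Lv_j|\to0$. After composing
with elements of $\Gamma$ and adding constants, we have
$|dv_j(x_j)|\ge\frac12$ and $v_j(x_j)=0$ at points $x_j$ of a fixed compact set.
By interior $W^{2,p}$ estimates a subsequence converges in $C^1_{loc}$. The
limit is a function of the kind we have excluded. This proves \eqref{coer}.

The isometry group of $N$ is cocompact, so $N$ has bounded geometry. Smoothing
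the distance from a point $o\in N$, we obtain a smooth basic function $r$ such
that $r-\operatorname{dist}_N(o,\cdot)$, $dr$ and $Lr$ are bounded. For
$\sigma>0$ let
\[
z_\sigma=\int_0^\infty e^{-\sigma s}P_s(Lr)\,ds .
\]
This smooth basic function satisfies $(\sigma-L)z_\sigma=Lr$ and
$|\sigma z_\sigma|\le\sup|Lr|$. Its gradient is bounded by interior estimates.
Put $u_\sigma=r+z_\sigma$ and $v_\sigma=\sigma z_\sigma$, so that
\[
Lu_\sigma=v_\sigma,\qquad Lv_\sigma=\sigma(v_\sigma-Lr).
\]
By \eqref{coer}, the gradients of the $u_\sigma$ are uniformly bounded, and
$\sup|dv_\sigma|\to0$ as $\sigma\to0$. On the other hand, $u_\sigma$ differs by
a bounded function from the unbounded function
$\operatorname{dist}_N(o,\cdot)$. Hence $\sup|du_\sigma|\ge1$, and \eqref{coer}
gives $\sup|v_\sigma|\ge c$.

Choose points at which $|v_\sigma|\ge c/2$, move them into a fixed compact set
by $\Gamma$, subtract constants from the $u_\sigma$, and let $\sigma\to0$ along
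a subsequence. In the limit we obtain a basic function $u$ with bounded gradient
such that $Lu$ is a non-zero constant $\ell$. For $\gamma\in\Gamma$, the
function $u\circ\gamma-u$ is basic and $L$-harmonic and has bounded gradient, so
it is constant. Thus $\grad u$ descends to $M$, and
\[
\ell\int_Me^{-2\phi}dvol_g=\int_M\dv(e^{-2\phi}\grad u)\,dvol_g=0 .
\]
This is a contradiction.
\end{proof}

We can now prove the main result.

\begin{thrm}\label{main}
For every $d$ there is $\varepsilon(d)>0$ with the following property. Let
$(g,H,\phi,A)$ solve the anomaly cancellation condition \eqref{ac} and the
equations of motion \eqref{ein}, \eqref{mat} on a compact connected manifold
$M^d$, where $R$ is the curvature of $\nabla^t$ for some $t\in[-1,1]$. Suppose
that $\alpha'\Lambda\le\varepsilon(d)$.

Then the universal cover of $M$ is isometric to $\mathbb R^k\times N$, where
$N$ is compact and simply connected, and $H$, $\phi$ and $(E,A)$ are pulled back
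from $N$. In particular, $\pi_1(M)$ contains $\mathbb Z^k$ as a subgroup of
finite index.
\end{thrm}

\begin{proof}
We have to show that the factor $N$ in Lemma~\ref{par} is compact. Suppose that
it is not. Let $\mathcal U$ be the set of basic functions $u$ with $Lu=0$ and
$|du|\le1$, and put
\[
\kappa=\sup\big\{(W|du|^2)(x)\ :\ u\in\mathcal U,\ x\in\tM\big\}.
\]
By Lemma~\ref{harm} we have $0<\kappa\le1$.

The supremum is attained. Indeed, take a maximizing sequence $(u_j,x_j)$. Using
$\Gamma$ and adding constants, we may assume that $x_j\to x$ and that $u_j$
converges smoothly on compact sets to some $u\in\mathcal U$. The positive
functions $w_{x_j}$ converge pointwise to $w_x$ and all have integral one, so
they converge in $L^1(\mu)$. Since $|du_j|\le1$, it follows that
$(W|du|^2)(x)=\kappa$.

Let $\xi=\grad u$. The function $W|\xi|^2$ has a maximum at $x$, so
Corollary~\ref{avg} with $\lambda=\delta=0$ gives
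\[
0\ge\int_{\tM}\big(|D\xi|^2+|i_\xi H|^2+\alpha'|i_\xi F|^2\big)\,w_x\,d\mu .
\]
As $w_x$ is positive everywhere, $\xi$ belongs to $\mathcal P$ and is therefore
tangent to $\mathbb R^k$. But $\xi$ is the gradient of a basic function, so it
is also tangent to $N$. Hence $\xi=0$, which contradicts $\kappa>0$. Thus $N$ is
compact.

The last assertion follows as in \cite{CG1}. The isometry group of $N$ is
compact, so the projection of $\Gamma$ to the isometry group of $\mathbb R^k$
has finite kernel and discrete cocompact image. By the Bieberbach theorem, a
subgroup of finite index in $\Gamma$ is an extension of $\mathbb Z^k$ by a
finite group. Such a group contains $\mathbb Z^k$ with finite index.
\end{proof}

\subsection{Solutions with error terms}

For a $\delta$-solution, the pointwise lower bound on $B$ is
$-(C\alpha'\Lambda+\delta)\Lambda$. The next theorem shows that two classical
consequences of such a bound hold as if the term of order $\alpha'$ were absent.

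\begin{thrm}\label{approx}
Consider a $\delta$-solution on a compact connected manifold $M^d$ with
$\alpha'\Lambda\le\varepsilon(d)$.
\begin{itemize}
\item[i)] If $\xi$ is dual to a closed one-form and $\dv(e^{-2\phi}\xi)=0$, then
\[
\int_M\big(|D\xi|^2+|i_\xi H|^2+\alpha'|i_\xi F|^2\big)\,d\mu
\le12\,\delta\Lambda\int_M|\xi|^2d\mu .
\]
\item[ii)] The first positive eigenvalue $\lambda$ of $-L$ on $M$ satisfies
\[
\lambda+\delta\Lambda\ge\frac{c(d)}{\operatorname{diam}(M)^2},\qquad c(d)>0 .
\]
\end{itemize}
\end{thrm}

\begin{proof}
Both statements are scale invariant, so let $\Lambda=1$. In i), the lift of
$\xi$ is the gradient of an $L$-harmonic function on $\tM$. The functions in
Corollary~\ref{avg} descend to $M$, and $W$ preserves their integrals over $M$.
Integrating the inequality of that corollary gives i).

For ii), let $u$ be an eigenfunction with $\max|u|=1$, and put $\xi=\grad u$ and
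$\nu=\lambda+\delta$. Suppose first that $\lambda\le1$. Since
$L(u^2)=2|\xi|^2-2\lambda u^2$, Corollary~\ref{avg} shows that the function
$h=W(|\xi|^2+2\nu u^2)$ satisfies
\[
Lh\ge\nu\big(W|\xi|^2-4\lambda\big).
\]
At a maximum of $h$ we therefore have $W|\xi|^2\le4\lambda$, so $h\le6\nu$
everywhere. By \eqref{boch} we also have $L|\xi|^2\ge-C|\xi|^2$, and hence
$|\xi|^2\le e^{Cs}P_s|\xi|^2$. Averaging over $1\le s\le2$ gives
$|\xi|^2\lesssim W|\xi|^2\le6\nu$.

If $\lambda>1$, then \eqref{boch} gives $L|\xi|^2\ge-3\nu|\xi|^2$ pointwise for
small $\varepsilon(d)$, and the same argument without $W$ gives
$|\xi|^2\le6\nu$. In both cases $u$ vanishes somewhere, so
$1\le\operatorname{diam}(M)\max|\xi|\lesssim\operatorname{diam}(M)\sqrt\nu$.
\end{proof}

\section{Compact solutions in dimensions 7 and 8}\label{ex}

\subsection{Obstructions}

If $M$ is aspherical, the factor $N$ in Theorem~\ref{main} is a contractible
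closed manifold, that is, a point. We obtain

\begin{cor}\label{gap}
A solution of \eqref{ac}--\eqref{mat} on a compact connected manifold $M^d$
satisfies
\[
\max_M\big(|R^g|+|\nabla^gH|+|H|^2+|d\phi|^2+|F|\big)>\frac{\varepsilon(d)}{\alpha'}
\]
in each of the following cases:
\begin{itemize}
\item[i)] $\pi_1(M)$ is not virtually abelian;
\item[ii)] $M$ is aspherical, and at least one of $R^g$, $H$, $d\phi$, $F$ is
not identically zero.
\end{itemize}
\end{cor}

Case i) covers every nilmanifold other than a torus, and so all the seven- and
eight-dimensional nilmanifolds of \cite{FIUV}. It also covers the compact
quotients of $SL(2,\mathbb C)$, the manifolds of \cite{FHP}, which fibre over
surfaces of genus at least three, and the total space of any bundle with compact
connected fibre over one of these. Case ii) shows that the tori $T^7$ and $T^8$
carry no weakly curved solution with flux.

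In dimensions 7 and 8, a supersymmetric solution has a $\nabla^+$-parallel
$G_2$- or $Spin(7)$-structure, respectively (see \cite{FIUV}). The vector fields
in $\mathcal P$ are $\nabla^+$-parallel, and the stabilizers of a non-zero
vector in these groups are $SU(3)$ and $G_2$. This gives

\begin{cor}
Consider a weakly curved compact supersymmetric solution in dimension 7
(resp.\ 8). Either $\pi_1(M)$ is finite, or the universal cover splits off a
line and the restricted holonomy of $\nabla^+$ is contained in $SU(3)$
(resp.\ $G_2$).
\end{cor}

\subsection{The hypotheses are needed}

We use the generalized Heisenberg nilmanifold $N(3,1)$ of \cite{FIUV}, whose
fundamental group is not virtually abelian. For any non-zero $a,b$ with
$a+b\ne0$ it has an invariant orthonormal coframe with
\[
de^1=\dots=de^6=0,\qquad de^7=a\,e^{12}+b\,e^{34}-(a+b)\,e^{56}.
\]
The flux is $H=de^7\wedge e^7$ and the dilaton is constant.

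\medskip\noindent{\bf The bound on $\alpha'\Lambda$.}
By \cite[Theorem~5.8]{FIUV}, these fields and a suitable instanton solve the
equations with $t=1$. Hence Theorem~\ref{main} is false without a bound on
$\alpha'\Lambda$.

\medskip\noindent{\bf The choice of connection.}
Replace $\nabla^t$ by the metric connection on $TM$ whose only non-zero
connection forms in this coframe are $\sigma^1_2=-\sigma^2_1=q\,e^7$, where
$\alpha'q^2=2$, and let $A$ be flat. This connection is a $G_2$-instanton
\cite[Proposition~5.7]{FIUV}, and
\[
\frac{\alpha'}4Tr(R\wedge R)=\frac{\alpha'q^2}2\,de^7\wedge de^7=dH .
\]
Therefore the equations of motion hold \cite[Section~4]{FIUV}. As $a,b\to0$ with
$\alpha'$ fixed, both $\Lambda$ and $|R|$ tend to zero. So Theorem~\ref{main} is
false for an arbitrary instanton on $TM$. In this example the instanton stays at
a distance of order $(\alpha')^{-1/2}$ from $\nabla^g$. We do not know whether
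the theorem holds for instantons close to $\nabla^-$.

\medskip\noindent{\bf The error terms.}
Take a Ricci-flat K3 surface of large volume with $A=\nabla^g$, and form its
product with a three-dimensional Heisenberg nilmanifold. Let $H=0$ and let
$\phi$ be constant. If the invariant metric on the second factor is sufficiently
close to being flat, we obtain a weakly curved $\delta$-solution in dimension 7
for any given $\delta>0$. Thus the conclusion of Theorem~\ref{main} on the
fundamental group does not extend to $\delta>0$.

\end{document}
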